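\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{The Itai--Zehavi conjecture for random graphs of every density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Itai and Zehavi conjectured that every $k$-connected graph has $k$ independent spanning trees rooted at any prescribed vertex. We prove that, with high probability, the conjecture holds exactly for the random regular graph $G(n,d)$ for every $3\le d\le n-1$, and for the Erd\H{o}s--R\'enyi graph $G(n,p)$ for every $p$. This settles two conjectures of Hollom, Lichev, Mond, Portier and Wang. For random regular graphs of degree at least five, only approximate results were known. We also prove the conjecture for all $(n,d,\lambda)$-graphs with small codegrees in which $d/\lambda$ exceeds an absolute constant.
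\end{abstract}

\maketitle

\section{Introduction}

By Menger's theorem, every vertex of a $k$-connected graph can be joined to a given vertex $r$ by $k$ internally vertex-disjoint paths. It is natural to ask whether these paths can be chosen consistently for all vertices at once. Spanning trees $T_1,\dots,T_k$ are \emph{independent spanning trees} (\emph{ISTs}) rooted at $r$ if, for each vertex $v\ne r$, the $v$--$r$ paths in $T_1,\dots,T_k$ have no internal vertex in common pairwise.

\begin{conjecture}[Itai and Zehavi~\cite{ZI}]\label{conj:IZ}
Every $k$-connected graph contains $k$ ISTs rooted at any prescribed vertex.
\end{conjecture}

The conjecture is known for $k=2$ by Itai and Rodeh~\cite{IR}, for $k=3$ by Cheriyan and Maheshwari~\cite{CM} and Zehavi and Itai~\cite{ZI}, and for $k=4$ by Curran, Lee and Yu~\cite{CLY}. Its directed analogue is false~\cite{Huck}. In general, disjoint connected dominating sets yield $\Omega(k/\log^2n)$ ISTs in $k$-connected graphs on $n$ vertices~\cite{CGGHK}.

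Dragani\'c and Krivelevich~\cite{DK} found $(1-o(1))d/\log d$ ISTs in $d$-regular spectral expanders and asked about Conjecture~\ref{conj:IZ} in random graphs. Hollom, Lichev, Mond, Portier and Wang~\cite{HLMPW} obtained $(1-o(1))np$ ISTs in $G(n,p)$ for $np=\omega(\log n)$ and $(1-o(1))d$ ISTs in $G(n,d)$ for $d=\omega(\log n)$. For smaller $d$, they obtained $\lfloor d/4\rfloor$ ISTs for most roots. They conjectured the exact statements in both models~\cite[Conjectures~5.1 and~5.2]{HLMPW}. Independently, Dragani\'c, Frankston, Krivelevich, Pokrovskiy and Yepremyan~\cite{DFKPY} found $\delta(G)$ ISTs in $G\sim G(n,p)$ for $C\log n/n\le p\le0.99$, where $C$ is a large constant. They also found $(1-\eps)d$ ISTs in $G(n,d)$ for $d\ge d_0(\eps)$, and in $(n,d,\lambda)$-graphs with $d/\lambda=\omega(\log d)$ and $d=o(n/\log^2n)$.

We prove both conjectures from~\cite{HLMPW}. Our first result removes all restrictions on $p$.

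\begin{thm}\label{thm:gnp}
Fix any $p=p(n)\in[0,1]$. With high probability, $G\sim G(n,p)$ contains $\delta(G)$ ISTs rooted at $r$ for every vertex $r$.
\end{thm}

Since connectivity is at most minimum degree, this confirms Conjecture~\ref{conj:IZ} for $G(n,p)$. Our main result treats random regular graphs.

\begin{thm}\label{thm:gnd}
Fix any $d=d(n)\in[3,n-1]$ with $dn$ even. With high probability, $G\sim G(n,d)$ contains $d$ ISTs rooted at $r$ for every vertex $r$, with one exception: if $d=n-3$ and $r$ lies on a $4$-cycle of the complement of $G$, then the maximum number of ISTs rooted at $r$ is $d-1$.
\end{thm}

In the exceptional case $G$ is not $d$-connected, so Conjecture~\ref{conj:IZ} holds there too. The difficulty in Theorem~\ref{thm:gnd} is the absence of slack: each vertex not adjacent to $r$ must use every one of its edges as the first edge of a path to $r$. In $G(n,p)$, only the vertices of minimum degree are so constrained.

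For growing degrees, our proofs rest on a deterministic argument, which also gives the following.

\begin{thm}\label{thm:ndl}
There are $c>0$ and $d_0$ with the following property. Let $G$ be an $(n,d,\lambda)$-graph with $d\ge d_0$ and $\lambda\le cd$, in which any two vertices have at most $d/\log^4d$ common neighbours. Then $G$ contains $d$ ISTs rooted at $r$ for every vertex $r$.
\end{thm}

Compared with the result of~\cite{DFKPY}, the count is exact and a constant spectral ratio suffices, but we make an additional assumption on codegrees.

\subsection{Outline of the proofs}
As in~\cite{HLMPW,DFKPY}, we build disjoint connected \emph{cores}, one for each tree, and then route every vertex to every core. The routing depends on the degree.

\head{Growing degrees.} Each vertex reaches each core in at most two steps, found by a matching argument. We form the cores from randomly coloured stars using the local lemma, and connect the stars through a reserved set, as in the strategy of~\cite{DK}. The stars are large, so the reserved set can be very sparse. Consequently the matchings survive however the connections are made, and no degree is lost.

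\head{Fixed degrees.} We give every directed edge a colour, which says in which tree it leads to the parent. The cores have about $n^{1-\gamma}$ vertices, and a path can enter a core only in the colour of that core. Elsewhere, the colours follow a decomposition of the graph into random permutations, so each path soon meets its core by chance. The remaining conflicts lie in isolated subgraphs with boundedly many cycles. The rerouting procedure of~\cite{HLMPW} repairs conflicts with spare matchings. We have no spare edges, and instead permute the colours locally.

\subsection{Notation and terminology}
We write $N(v)$ and $N[v]$ for the open and closed neighbourhoods of $v$, and $N(S)$ for the set of vertices outside $S$ with a neighbour in $S$. The \emph{codegree} of two distinct vertices is their number of common neighbours. The adjacency matrix of $G$ is $A_G$, the all-ones matrix is $J$, and $\|\cdot\|$ is the spectral norm. An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices with $\|A_G-(d/n)J\|\le\lambda$. For a connected graph $W$, we set $c(W)=e(W)-|V(W)|+1$. Logarithms are natural unless a base is shown. By passing to subsequences, we may always assume that $p(n)$ or $d(n)$ stays in one of the regimes we consider.

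\subsection{Organisation of the paper}
Section~\ref{sec:prelim} collects our tools. Section~\ref{sec:pseudo} contains the deterministic results, including Theorem~\ref{thm:ndl}. We prove Theorem~\ref{thm:gnp} in Section~\ref{sec:gnp} and Theorem~\ref{thm:gnd} in Section~\ref{sec:gnd}. Section~\ref{sec:end} discusses what remains open, and Appendix~\ref{app} proves a connecting lemma.

\section{General preliminaries}\label{sec:prelim}

\head{Concentration and the local lemma.} We use the inequalities of Chernoff, Hoeffding and McDiarmid, and the following result.

\begin{theorem}[Gavinsky, Lovett, Saks and Srinivasan~\cite{GLSS}]\label{thm:read}
Let $X$ be a sum of $N$ indicator functions of independent random variables, each variable being an argument of at most $t$ of the functions. Then $\mathbb P(X\le\mathbb EX-\xi N)\le\exp(-2\xi^2N/t)$ for all $\xi>0$.
\end{theorem}

We apply the Lov\'asz local lemma~\cite{AS} in the following form. Suppose that independent random choices are made at the vertices of a graph of maximum degree at most $D$. Suppose that each vertex has a bad event of probability $D^{-\omega(1)}$, determined by the choices within bounded distance of it. Then, for large $D$, some outcome avoids all bad events.

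\head{Spectral bounds.} If $\|A_G-pJ\|\le\lambda$, then all vertex sets $U,U'$ satisfy
\begin{equation}\label{eq:mix}
\big|e(U,U')-p|U||U'|\big|\le\lambda\sqrt{|U||U'|},
\end{equation}
where $e(U,U')$ counts adjacent pairs in $U\times U'$. The norm bound passes to induced subgraphs.

\begin{theorem}\label{thm:spec}
With high probability, the following hold.
\begin{enumerate}[\upshape(i)]
\item If $G\sim G(n,p)$ and $np=\Omega(\log n)$, then $\|A_G-pJ\|=O(\sqrt{np})$; see~\cite{FO} and~\cite[Theorem~5.2]{LR}.
\item If $G\sim G(n,d)$ and $3\le d\le n-1$, then $\|A_G-(d/n)J\|=O(\sqrt d)$; see~\cite{CGJ,TY}.
\end{enumerate}
\end{theorem}

\head{Small subgraphs and contiguity.} For $d\le n^{0.1}$, a fixed set of $j$ edges lies in $G(n,d)$ with probability $O((d/n)^j)$; see~\cite{KSV,Wor}. The same is true of $G(n,p)$ with $d=np$. In this range, both graphs therefore contain no $K_{2,3}$ with high probability, so their codegrees are at most $2$.

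Call an $n$-vertex multigraph \emph{$L$-sparse} if it is simple, no connected subgraph on at most $L$ vertices contains two cycles, and there are at most $\log n$ cycles of length at most $L$. By the same estimate, $G(n,d)$ is $L$-sparse with high probability for fixed $d$ and $L$.

\begin{theorem}[see~\cite{KW} and~{\cite[Section~4]{Wor}}]\label{thm:contig}
Fix $d\ge3$. Take $\lfloor d/2\rfloor$ uniformly random Hamilton cycles on $[n]$ and, if $d$ is odd, a uniformly random perfect matching, all independent. They are edge-disjoint with probability bounded away from $0$. Conditionally on this event, their union is contiguous to $G(n,d)$.
\end{theorem}

\head{Matchings.} We need one consequence of Hall's theorem.

\begin{lemma}\label{lem:hall}
Let $x>0$, and consider a bipartite graph with parts $A,B$, where $|A|\le|B|$. Suppose that all degrees are at least $x$, and that any subsets of $A$ and $B$ of size at least $x$ are joined by an edge. Then some matching covers $A$.
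\end{lemma}
\begin{proof}
Suppose that $A'\subseteq A$ has $|N(A')|<|A'|$. Then $|A'|>x$, so $B'=B\setminus N(A')$ has size less than $x$. Also $B'\neq\varnothing$, and a vertex of $B'$ has at least $x$ neighbours in $A\setminus A'$. Thus $|A'|\le|A|-x<|B|-|B'|=|N(A')|$, a contradiction.
\end{proof}

\head{From cores to ISTs.} The next lemma refines the constructions in~\cite{HLMPW,DFKPY}. It allows a vertex of one core to be used on the way to another core, which is needed when no neighbour may be wasted.

\begin{definition}
Given disjoint vertex sets $C_1,\dots,C_k$, let $I(v)=\{i:N(v)\cap C_i\ne\varnothing\}$. A vertex $v$ is \emph{flexible} if every choice of vertices $u_i\in N(v)\cap C_i$ for $i\in I(v)$ extends to distinct vertices $u_1,\dots,u_k\in N(v)$ such that, for each $j\notin I(v)$, the vertex $u_j$ has a neighbour in $C_j$.
\end{definition}

\begin{lemma}\label{lem:cores}
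Let $C_1,\dots,C_k$ be disjoint connected sets in $G-r$, each containing a neighbour of $r$. If every vertex outside $N[r]$ is flexible, then $G$ contains $k$ ISTs rooted at $r$.
\end{lemma}
\begin{proof}
The \emph{depth} of $u\in C_i$ is its distance from $r$ in $G[C_i\cup\{r\}]$. Give each neighbour of $r$ the parent $r$ in all trees. For $v\notin N[r]$ and $i\in I(v)$, let $u_i$ be a neighbour of $v$ in $C_i$ of least depth. Extend this choice by flexibility, and let $u_i$ be the parent of $v$ in $T_i$ for every $i\in[k]$.

If $i\in I(v)$, the path from $v$ in $T_i$ continues from $u_i$ through $C_i$ with decreasing depth, so it meets no further neighbour of $v$. If $i\notin I(v)$, the path continues from $u_i$ to $r$ through $C_i$, which contains no neighbour of $v$. In both cases it reaches $r$, and its internal vertices lie in $\{u_i\}\cup(C_i\setminus N(v))$. These $k$ sets are disjoint.
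\end{proof}

\section{Proof of Theorem~\ref{thm:ndl}: ISTs in pseudorandom graphs}\label{sec:pseudo}

\subsection{Graphs with small codegrees}
We prove the following statement. It allows irregular degrees and prescribed vertices in the cores, which we need for $G(n,p)$.

\begin{proposition}\label{prop:main}
For every $\alpha\in(0,1)$ there is $c>0$ such that the following holds for all large $D$. Let $H$ be an $n$-vertex graph with all degrees in $[\alpha D,D]$ and all codegrees at most $D/\log^4D$. Suppose that $\|A_H-pJ\|\le cD$ for some $p$ with $\alpha D\le pn\le D$. Let $k\le D$, and let $Q_1,\dots,Q_k$ be disjoint vertex sets with union $Q$. Suppose that $|Q|\le n/\log^2D$ and that each vertex has at most $cD$ neighbours in $Q$. Then there are disjoint connected sets $C_i\supseteq Q_i$, $i\in[k]$, for which every vertex of degree at least $k$ is flexible.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:ndl} assuming Proposition~\ref{prop:main}]
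Let $N(r)=\{r_1,\dots,r_d\}$. Apply the proposition to $H=G-r$ with $\alpha=1/2$, $D=k=d$, $p=d/n$ and $Q_i=\{r_i\}$. Each vertex of $H$ has at most $d/\log^4d$ neighbours in $Q$. Counting paths of length two from $r$ gives $n-1\ge(d-1)\log^4d$, so $Q$ is small enough. The vertices outside $N[r]$ have degree $d$ in $H$, and Lemma~\ref{lem:cores} applies.
\end{proof}

The cores will be connected using the next lemma, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:link}
Fix $\beta\in(0,1)$, let $c=\beta^2/60$, and let $D$ be large. Let $H$ be an $n$-vertex graph with $\|A_H-pJ\|\le cD$, where $\beta D\le pn\le D$. Let $Y$ be a set of at least $\beta n$ vertices in which every vertex has at least $\beta D$ neighbours. Let $Z_1,\dots,Z_k$, with $k\le D$, be disjoint non-empty subsets of $V(H)\setminus Y$ of total size at most $n/\log^{3/2}D$. Then there are vertex-disjoint paths $P_1,\dots,P_k$ with $Z_i\subseteq V(P_i)\subseteq Z_i\cup Y$.
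\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Asymptotics in this proof are as $D\to\infty$. Set
\[\eps=\frac\alpha{10},\quad\tau=\frac{\eps\alpha^2}{40},\quad\eta=\frac\tau4,\quad\beta=\frac{\eta\alpha}2,\quad c=\frac{\beta^2}{60},\quad s=\log^2D,\quad\mu=\frac D{\log^4D},\quad t=\frac{5s\mu}\alpha.\]
Note that $D/t=\Theta(\log^2D)$. We may assume that $k\ge\alpha D$. Otherwise, add empty sets $Q_i$ until there are $\lceil\alpha D\rceil$ of them, and observe that flexibility persists when some cores are discarded.

\head{Phase 1. Choosing the reserved set and the centres.} Independently place each vertex outside $Q$ in $Y$ with probability $\eta$, in $Z$ with probability $1/s$, and in $X$ otherwise. By Chernoff's bound and the local lemma, we may fix an outcome in which every vertex has between $\beta D$ and $2\eta D$ neighbours in $Y$, and between $\alpha D/(2s)$ and $2D/s$ neighbours in $Z$. Every vertex then has at least $0.9\alpha D$ neighbours in $X$. Double counting gives $|Y|\ge\beta n$ and $|Z|\le2n/(\alpha s)$.

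\head{Phase 2. Forming the stars.} Each vertex of $X$ independently chooses a uniformly random neighbour in $Z$. The \emph{star} with centre $z\in Z$ consists of $z$ and the vertices that chose it. For adjacent $u,v$, let $\cA(u,v)$ be the set of stars that meet $N(u)$ and avoid $N[v]$.

\begin{claim}
There is an outcome in which all stars have at most $5s/\alpha$ vertices, and $|\cA(u,v)|\ge\alpha D/2$ for all adjacent $u,v$.
\end{claim}
\begin{proof}
A centre is chosen by at most $2s/\alpha$ vertices in expectation, so its star is too large with probability $e^{-\Omega(s)}$.

Fix adjacent $u,v$ and condition on the choices made in $N[v]$. Let $Z'$ be the set of the at most $D+1$ centres whose stars meet $N[v]$. The set $X'=(N(u)\cap X)\setminus N[v]$ has size at least $0.8\alpha D$. Reveal its choices one by one, and call a choice \emph{wasted} if it lies in $Z'$ or repeats an earlier one. Let $Z''$ consist of $Z'$ and all centres chosen by $X'$, so $|Z''|\le2D+1$. In every outcome, the conditional probabilities of the choices being wasted sum to at most
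\[\frac{2s}{\alpha D}\,e(X',Z'')\le\frac{2s}{\alpha D}\big((2D+1)\mu+D\big)=o(D).\]
So the expected number of distinct centres outside $Z'$ chosen by $X'$ is at least $0.7\alpha D$. Each of them gives a star in $\cA(u,v)$, and changing one choice changes their number by at most one. By McDiarmid's inequality, $|\cA(u,v)|<\alpha D/2$ has probability $e^{-\Omega(D)}$. The local lemma finishes the proof.
\end{proof}

Fix such stars. By the codegree bound,
\begin{equation}\label{eq:t}
\text{a star not containing $v$ is adjacent to at most $t$ vertices of $N(v)$.}
\end{equation}

\head{Phase 3. Colouring the stars.} Independently give each star each colour in $[k]$ with probability $\eps/k$, and leave it uncoloured with probability $1-\eps$. A vertex \emph{offers} $j$ if it has a neighbour in a star of colour $j$. Let $\cB(v)$ be the set of stars meeting $N[v]$, and let $J(v)$ be the set of their colours. Let $N'(v)$ be the set of neighbours of $v$ that lie in uncoloured stars.

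\begin{claim}\label{cl:offers}
There is an outcome in which the following hold for every vertex $v$.
\begin{enumerate}[\upshape(a)]
\item Each colour is offered by at least $2\tau D$ vertices of $N'(v)$.
\item Each $u\in N(v)$ offers at least $2\tau D$ colours outside $J(v)$.
\item If $A\subseteq[k]$ and $B\subseteq N(v)$ have size at least $\tau D$, then some vertex of $B$ offers a colour in $A$.
\end{enumerate}
\end{claim}
\begin{proof}
Fix $v$ and reveal the colours of $\cB(v)$. By the Chernoff and Hoeffding bounds, $|J(v)|\le k/2$ and $|N'(v)|\ge\alpha D/2$ with probability $1-e^{-\Omega(D/s)}$. Condition on such an outcome. The colours of the stars in the sets $\cA(u,v)$ are still unrevealed.

For (a), fix $j$. For $u\in N'(v)$, some star of $\cA(u,v)$ receives colour $j$ with probability at least $1-(1-\eps/D)^{\alpha D/2}\ge\eps\alpha/4$. By~\eqref{eq:t} and Theorem~\ref{thm:read}, this happens for at least $\eps\alpha|N'(v)|/8\ge2\tau D$ vertices $u$, except with probability $e^{-\Omega(D/t)}$.

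For (b), reveal the colours of $\cA(u,v)$ one by one. Until $k/4$ colours outside $J(v)$ have appeared, each star brings a new one with probability at least $\eps/4$. Hence at least $\eps\alpha D/16\ge2\tau D$ appear, except with probability $e^{-\Omega(D)}$.

For (c), fix $A$ and $B$. By~\eqref{eq:t}, the union of the sets $\cA(u,v)$ over $u\in B$ has at least $\tau\alpha D^2/(2t)=\Omega(D\log^2D)$ stars. Each receives a colour in $A$ with probability at least $\eps\tau$, so none does with probability $e^{-\Omega(D\log^2D)}$. There are at most $4^D$ pairs $A,B$.

Thus the claim fails at $v$ with probability $e^{-\Omega(\log^2D)}$, and the local lemma applies.
\end{proof}

\head{Phase 4. Completing the cores.} Let $Z_i$ consist of $Q_i$ and the centres of the stars of colour $i$. These sets are non-empty by (a), and have total size $O(n/s)$. Take the paths $P_i$ from Lemma~\ref{lem:link}, and let $C_i$ be the union of $V(P_i)$ and the stars of colour $i$. These sets are disjoint and connected.

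Let $v$ have degree at least $k$, and fix $u_i\in N(v)\cap C_i$ for $i\in I(v)$. Put $A=[k]\setminus I(v)$ and $B=N(v)\setminus\{u_i:i\in I(v)\}$, so $|A|\le|B|$. Join $j\in A$ to $u\in B$ when $u$ offers $j$. Uncoloured stars avoid the cores, so $N'(v)\subseteq B$, and by (a) each vertex of $A$ has degree at least $2\tau D$. Each $i\in I(v)\setminus J(v)$ has $u_i\in Y\cup Q$, so there are at most $(2\eta+c)D\le\tau D$ such colours. By (b), each vertex of $B$ therefore has degree at least $\tau D$. By (c) and Lemma~\ref{lem:hall}, some matching covers $A$. Hence $v$ is flexible.
\end{proof}

\subsection{Dense graphs}
In dense graphs, single vertices can serve as cores, as in~\cite{HLMPW,DFKPY}. Let $R\subseteq N(r)$ have size at most $\delta(G)$. For $v\notin N[r]$, put
\[A_v=R\setminus N(v)\qquad\text{and}\qquad B_v=N(v)\setminus R,\]
so that $|A_v|\le|B_v|$. By Lemma~\ref{lem:cores},
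\begin{equation}\label{eq:crit}
\text{$G$ has $|R|$ ISTs rooted at $r$ if it contains a matching of $A_v$ into $B_v$ for every $v\notin N[r]$.}
\end{equation}

\begin{lemma}\label{lem:dense}
Let $x>0$ and $\Delta(G)-\delta(G)\le x$. Suppose that $|(N(u)\cap N(v))\setminus N(w)|\ge2x$ for all distinct $u,v,w$, and that any two disjoint sets of size at least $x$ are joined by an edge. Then $G$ contains $\delta(G)$ ISTs rooted at any vertex $r$.
\end{lemma}
\begin{proof}
Take $|R|=\delta(G)$, so $|N(r)\setminus R|\le x$. Each vertex of $A_v$ has at least $2x$ neighbours in $N(v)\setminus N(r)\subseteq B_v$. Each vertex of $B_v$ has at least $2x$ neighbours in $N(r)\setminus N(v)$, and so at least $x$ in $A_v$. Apply Lemma~\ref{lem:hall} and~\eqref{eq:crit}.
\end{proof}

\begin{lemma}\label{lem:verydense}
Let $F$ be the complement of $G$, and let $X$ be a set of size $\Delta(F)$ with $N_F(r)\subseteq X\subseteq V(G)\setminus\{r\}$. Suppose that $t<\Delta(F)/3$, that all codegrees in $F$ are at most $t$, and that each vertex other than $r$ has at most $t$ $F$-neighbours in $X$. Then $G$ contains $\delta(G)$ ISTs rooted at $r$.
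\end{lemma}
\begin{proof}
The set $R=V(G)\setminus(X\cup\{r\})$ has size $\delta(G)$. For $v\in N_F(r)$ we have $A_v\subseteq N_F(v)$ and $B_v=X\setminus N_F[v]$, so $|B_v|\ge\Delta(F)-1-t$. If Hall's condition fails, there are non-empty sets $A'\subseteq A_v$ and $B'\subseteq B_v$, completely joined in $F$, with $|A'|+|B'|>|B_v|$. Our assumptions give $|A'|\le t$ and $|B'|\le t$. Hence $2t\ge\Delta(F)-t$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:gnp}: ISTs in Erd\H{o}s--R\'enyi graphs}\label{sec:gnp}

If $np<0.9\log n$, then $\delta(G)=0$ with high probability and there is nothing to prove. We distinguish three further cases. In each of them, the properties of $G$ that we list hold with high probability.

\head{Case 1: $0.9\log n\le np\le n^{0.95}$.} Put $D=10np$ and $k=\delta(G)$, and assume that $k\ge1$. By Chernoff's bound, $\Delta(G)\le D$. All codegrees are at most $2$ if $np\le n^{0.1}$, and at most $2np^2+O(\log n)$ otherwise. In both cases they are at most $D/\log^4D$.

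Call a vertex \emph{low} if its degree is at most $np/100$. This has probability at most $e^{-0.94np}\le n^{-0.84}$, even if a bounded number of potential neighbours are ignored. So there are no low vertices if $np\ge2\log n$. If $np<2\log n$, first moment calculations show that there are at most $n^{0.2}$ low vertices, that any two are at distance at least $5$, and that none lies on a cycle of length at most $4$. Note that, if a low vertex exists, then every vertex that is not low has degree at least $k+1$.

Fix a root $r$, and delete $r$ and all low vertices to obtain $H$. Each vertex of $H$ has degree at least $np/100-2\ge D/2000$. A vertex of $H$ outside $N[r]$ loses at most one neighbour, and only if a low vertex exists, so it has degree at least $k$ in $H$.

Choose $k$ neighbours of $r$ in $H$ and label them bijectively by $[k]$. This is possible, since $r$ has at most one low neighbour, and none if $r$ is low itself. Do the same for each low vertex $w\notin N[r]$. The neighbourhoods of these vertices $w$ are pairwise disjoint, and in total they share at most one vertex with $N(r)$. Hence the labellings can be chosen to agree. Let $Q_i$ be the set of vertices labelled $i$, and let $Q$ be the union of these sets. Then $|Q|\le n^{0.96}$, and each vertex of $H$ has at most $D/\log^4D+1$ neighbours in $Q$.

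By Theorem~\ref{thm:spec}(i), Proposition~\ref{prop:main} applies to $H$ with $\alpha=1/2000$. All vertices of $H$ outside $N[r]$ are flexible for the resulting cores. So is each low vertex $w\notin N[r]$, because $I(w)=[k]$. Lemma~\ref{lem:cores} gives $k$ ISTs.

\head{Case 2: $n^{-0.05}\le p\le0.99$.} The degrees differ by $O(\sqrt{n\log n})$, and each set $(N(u)\cap N(v))\setminus N(w)$ has size $(1+o(1))np^2(1-p)=\Omega(n^{0.9})$. By~\eqref{eq:mix} and Theorem~\ref{thm:spec}(i), any two sets of size $n^{0.8}$ are joined by an edge. Apply Lemma~\ref{lem:dense} with $x=n^{0.8}$.

\head{Case 3: $p>0.99$.} Let $q=1-p$, and let $F\sim G(n,q)$ be the complement of $G$. If $nq>n^{0.1}$, then all degrees in $F$ are $(1+o(1))nq$ and all codegrees are at most $0.02nq$. Any set $X$ as in Lemma~\ref{lem:verydense} has $|X\setminus N_F(r)|=o(nq)$, so that lemma applies with $t=0.03nq$.

Suppose that $nq\le n^{0.1}$, so $\Delta(F)^4=o(n)$. Greedily extend $N_F(r)$ to a set $X$ of size $\Delta(F)$ by adding vertices at $F$-distance at least $4$ from $r$ and from each other. If $nq$ is bounded away from $0$, then $\Delta(F)\ge7$ and Lemma~\ref{lem:verydense} applies with $t=2$. If $nq\to0$, then $F$ is a forest. Take $R=V(G)\setminus(X\cup\{r\})$, and let $v\in N_F(r)$. The vertices of $A_v$ are at $F$-distance $2$ from $r$, with $v$ as their only $F$-neighbour in $X$. So $A_v$ and $B_v$ are completely joined in $G$, and~\eqref{eq:crit} applies. \qed

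\section{Proof of Theorem~\ref{thm:gnd}: ISTs in random regular graphs}\label{sec:gnd}

\subsection{Proving Theorem~\ref{thm:gnd} for growing degrees}
We first estimate intersections of neighbourhoods by a standard shuffling argument; compare~\cite{Cook}.

\begin{lemma}\label{lem:shuffle}
With high probability, $G\sim G(n,d)$ has the following property. For all distinct $u,v,w$ and each $S\in\{N(v),N(v)\setminus N(w)\}$,
\[|N(u)\cap S|=d|S|/n+O(\sqrt{d\log n}).\]
\end{lemma}
\begin{proof}
Fix a fourth vertex $u'$. Condition on $G-\{u,u'\}$, on whether $uu'$ is an edge, and on the sets of other vertices adjacent to both, and to exactly one, of $u,u'$. This determines $S\setminus\{u,u'\}$. The set of vertices adjacent to exactly one of $u,u'$ is split between them uniformly into two halves, each of size at most $d$. By Hoeffding's bound for the hypergeometric distribution, $|N(u)\cap S|$ and $|N(u')\cap S|$ differ by $O(\sqrt{d\log n})$ with probability $1-o(n^{-4})$. Take a union bound. Finally, the average of $|N(u')\cap S|$ over $u'\notin\{v,w\}$ is $d|S|/n+O(1)$.
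\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gnd} for $d\to\infty$]
First let $d\le n^{0.95}$. The codegrees are at most $2$ if $d\le n^{0.1}$, and at most $d^2/n+O(\sqrt{d\log n})$ otherwise. Hence Theorems~\ref{thm:spec}(ii) and~\ref{thm:ndl} give the result.

Next let $n^{0.95}<d\le0.99n$. By Lemma~\ref{lem:shuffle}, we have $|N(v)\setminus N(w)|\ge d/101$, and hence $|(N(u)\cap N(v))\setminus N(w)|=\Omega(n^{0.9})$, for all distinct $u,v,w$. By~\eqref{eq:mix} and Theorem~\ref{thm:spec}(ii), Lemma~\ref{lem:dense} applies with $x=n^{0.8}$.

Finally let $d>0.99n$. The complement $F$ is a random $f$-regular graph, where $f=n-1-d<0.01n$. If $f\ge7$, the codegree bounds above show that all codegrees in $F$ are less than $f/3$. So Lemma~\ref{lem:verydense} applies with $X=N_F(r)$.

For $f\le6$, we use~\eqref{eq:crit} with $R=N_G(r)$. For $v\in N_F(r)$, the sets $A_v=N_F(v)\setminus N_F[r]$ and $B_v=N_F(r)\setminus N_F[v]$ have size $f-1$ minus the number of triangles of $F$ through $rv$. The non-edges of $G$ between them correspond to the $4$-cycles of $F$ through $rv$. If $3\le f\le6$, then $F$ is $6$-sparse. So either there is no such non-edge, or there is just one and $|A_v|=|B_v|=f-1\ge2$. In both cases the matching exists. It also exists if $f\le2$, unless $f=2$ and $r$ lies on a $4$-cycle $rvab$ of $F$. In that case, apply~\eqref{eq:crit} with $R=N_G(r)\setminus\{a\}$. Then $A_v=A_b=\varnothing$, so we get $d-1$ ISTs. This is best possible, as the $d-1$ vertices outside the $4$-cycle separate $r$ from $v$.
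\end{proof}

\subsection{Proving Theorem~\ref{thm:gnd} for fixed degrees}
For fixed $d\ge3$, the graph $G(n,d)$ is $d$-connected with high probability~\cite{Wor}. Thus the cases $d\in\{3,4\}$ follow from~\cite{CM,ZI,CLY}. From now on, $d\ge5$ is fixed.

\subsubsection{\textbf{The model and its base colouring}}
Let $t=\lfloor d/2\rfloor$. For each $s\in[t]$, give every vertex of $[n]$ one half-edge of \emph{class} $(s,+)$ and one of class $(s,-)$. Match these two classes uniformly at random, which amounts to choosing a random permutation $\sigma_s$. If $d$ is odd, also split $[n]$ into equal parts $V_0,V_1$, and give each vertex of $V_i$ a half-edge of class $(M,i)$. Match $(M,0)$ with $(M,1)$ uniformly at random. All these choices are independent, and they produce a $d$-regular multigraph $G^*$.

\begin{proposition}\label{prop:fixed}
There is $L=L(d)$ such that, for every $r\in[n]$, the probability that $G^*$ is $L$-sparse but does not contain $d$ ISTs rooted at $r$ is $O(n^{-d})$.
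\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:gnd} for fixed $d\ge5$ assuming Proposition~\ref{prop:fixed}]
Condition on each $\sigma_s$ being an $n$-cycle and on $G^*$ being simple. This event has probability $\Omega(n^{-t})$, and after a random relabelling we obtain the model of Theorem~\ref{thm:contig}. In that model, the probability of being $L$-sparse and failing at some root is therefore $O(n^{t+1-d})=o(1)$. By contiguity, this probability is also $o(1)$ for $G(n,d)$, which is $L$-sparse with high probability.
\end{proof}

We now give each half-edge a \emph{base colour} in $[d]$. The class $(s,+)$ gets colour $2s$, and the class $(s,-)$ gets colour $2s-1$. If $d$ is odd, the $M$-half-edges get colour $d$, and then at each vertex of $V_1$ we exchange the colours $1$ and $d$. Each edge consists of two opposite \emph{arcs}, and an arc takes the colour of the half-edge at its tail. The following are immediate.
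\begin{enumerate}[\upshape\textbf{B\arabic*}]
\item\label{B1} The arcs leaving a vertex have distinct base colours, and so do opposite arcs.
\item\label{B2} No three arcs entering a vertex have the same base colour.
\end{enumerate}

We expose $G^*$ one edge at a time, by choosing a half-edge and revealing its partner. Only $o(n)$ edges are exposed in any of our arguments. So an exposure reaches any given vertex with conditional probability at most $3/n$. If the exposed edges ever show that $G^*$ is not $L$-sparse, we stop, as there is nothing to prove. Define
\[q=d+2,\qquad m=20^q,\qquad\gamma=\frac1{10(2m+q)},\qquad h=\lceil(1-\gamma)\log_2n\rceil,\qquad q_0=\Big\lceil\frac{3(d+1)}\gamma\Big\rceil.\]
Choose an integer $\rho$ with $2^\rho\ge10(q_0+1)$. The constant $L$ is taken larger than all other constants in the proof, none of which depends on it.

\subsubsection{\textbf{Building the cores}}
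We construct disjoint trees $K_1,\dots,K_d$, rooted at the neighbours $r_1,\dots,r_d$ of $r$. Throughout, $K$ is the union of their vertex sets and $B=N(K)\setminus\{r\}$.

\head{Phase 1. The neighbourhood of the root.} Expose all edges with an end within distance $\rho+2$ of $r$. The resulting \emph{initial graph} has at most one cycle. Let $Z^+$ be the union of this cycle and a shortest path from $r$ to it, or $Z^+=\{r\}$ if there is no cycle. The rest of the initial graph consists of trees hanging from $Z^+$, and each $r_i$ has at least $d-3\ge2$ children in these trees. So we can let $K_i$ be a complete binary tree of depth $\rho$, rooted at $r_i$, whose other vertices avoid $Z^+$. Declare two children of each leaf of $K_i$ to be \emph{buds} of $K_i$.

\head{Phase 2. Growing the cores.} In rounds $\ell=\rho+1,\dots,h$, we process the buds of depth $\ell$ one by one. All edges at a bud $u$ are already exposed, and its \emph{children} are its $d-1$ neighbours other than its parent. If some child of $u$ has a second exposed edge, discard $u$. Otherwise, make an \emph{attempt}: expose all remaining edges at the children of $u$. An exposure is a \emph{collision} if it reaches a vertex seen before. If the attempt has a collision, discard $u$. If not, add $u$ to its core, and declare two of its children to be buds. These are the children along the first two available half-edges of $u$ in a fixed order.

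\medskip
Let $E$ be the graph on $[n]$ formed by all the exposed edges. It contains every edge meeting $K\cup B$. Let $Z_0$ be the vertex set of the cycle of the initial graph if that cycle exists and has length at most $6$, and let $Z_0=\varnothing$ otherwise. The following properties hold.
\begin{enumerate}[\upshape\textbf{K\arabic*}]
\item\label{K1} Each $K_i$ is an induced tree in which every vertex has at most two children. No vertex outside $K_i$ has two neighbours in $K_i$.
\item\label{K2} A vertex outside $K\cup\{r\}$ has at most one neighbour in $K\cup B$ if it is not in $Z_0$, and at most two if it is.
\item\label{K3} If $v\ne r$ lies in or is adjacent to two different cores, then $v,r\in Z_0$.
\end{enumerate}
To check them after Phase~1, recall that the only cycle of the initial graph meets $K_i$ in at most the vertex $r_i$. This gives \ref{K1}. Any two neighbours in $K\cup B$ of a vertex $v\notin K\cup\{r\}$ are its two neighbours on a cycle closed through $K\cup\{r\}$. That cycle has at most three vertices outside $K\cup\{r\}$ and at most three inside, which gives \ref{K2}. A vertex as in \ref{K3} lies on a cycle of length at most $4$ through $r$. Adding a bud preserves all three properties, since its grandchildren are distinct new vertices.

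Call $y\notin K\cup B$ a \emph{$j$-target} if it lies in exactly one edge $yw$ of $E$, this edge does not use $M$-half-edges, the arc $y\to w$ has base colour $j$, and $w\in N(K_j)$.

\begin{claim}\label{cl:growth}
There is a constant $S$ such that, with probability $1-O(n^{-d})$, the following hold.
\begin{enumerate}[\upshape(i)]
\item For each $j\in[d]$, there are at least $2^h/10$ $j$-targets.
\item Every component of $E-(K\cup\{r\})$ has at most $S$ vertices.
\end{enumerate}
\end{claim}
\begin{proof}
Let $X_\ell$ count the collisions in round $\ell$. By the end of this round, $O(2^\ell)$ edges have been exposed. With $x_\ell=\lceil q_0+2^\ell n^{-\gamma/2}\rceil$, we get
\[\mathbb P(X_\ell\ge x_\ell)\le\big(O(4^\ell/(nx_\ell))\big)^{x_\ell}\le n^{-\gamma q_0/3}\le n^{-d-1}.\]
Suppose that $X_\ell<x_\ell$ for all $\ell$, so there are $o(2^h)$ collisions in total. A collision in round $\ell$ causes at most two buds to be discarded, both of depth at least $\ell$. Hence each core has at least $2^h(1-2\sum_{\ell>\rho}x_\ell2^{-\ell})\ge2^h/2$ vertices of depth $h$. In particular, at least $2^h/2$ attempts are made for each core.

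Fix $j$. Exactly one class of the form $(s,\pm)$ contains half-edges of base colour $j$. Let $\bar\kappa$ be the class matched with it. In an attempt at a bud $u$ of $K_j$, at least $d-3\ge2$ children of $u$ are not going to be buds. They are attached to $u$ by half-edges of different classes, so one of them, say $w$, has an unexposed half-edge of class $\bar\kappa$. Expose it first. With conditional probability at least $1/3$, its partner has base colour $j$. In that case the other end is a $j$-target, unless the attempt fails or that end is later hit by a collision. By Chernoff's bound, the partner has colour $j$ in at least $2^h/8$ of the first $2^h/2$ attempts, except with probability $e^{-\Omega(2^h)}$. Only $o(2^h)$ of these are spoiled, which proves (i).

For (ii), condition on the initial graph. Identify each vertex seen later with its \emph{position}: the sequence of half-edge labels along which it was discovered from the initial graph. The rule for choosing buds confines these positions to a fixed bounded-degree forest of size $O(2^h)$. Deleting the collision edges from $E-(K\cup\{r\})$ leaves components of size at most some constant $b$, because outside the initial graph they extend at most two levels below a vertex of $B$. Set $S=bq_0$. If (ii) fails, then some $q_0$ collisions join $q_0+1$ of these components in a tree-like pattern. To specify the collisions, it suffices to give one position in each component and a bounded amount of further information. The specified collisions all occur with probability at most $(3/n)^{q_0}$. So (ii) fails with probability $O(2^{h(q_0+1)}n^{-q_0})=O(n^{1-\gamma q_0})=O(n^{-d})$.
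\end{proof}

From now on, we condition on an outcome of $E$ satisfying Claim~\ref{cl:growth}.

\subsubsection{\textbf{Colourings, tracks and defects}}
The arc from a vertex of $K_i$ to its parent is \emph{forced to have colour $i$}, where the parent of $r_i$ is $r$. The same applies to the arc from a vertex outside $K_i\cup\{r\}$ to its neighbour in $K_i$. All other arcs with tail different from $r$ are \emph{free}. A colour is \emph{free at $v$} if it is not forced on an arc leaving $v$.

\begin{definition}
A \emph{colouring} assigns, for each $v\ne r$, the colours in $[d]$ bijectively to the arcs leaving $v$, respecting the forced colours. It is \emph{admissible} if opposite arcs have different colours. A \emph{track} of colour $i$ is a directed path in $G^*-r$ that avoids $K_i$ and all of whose arcs have colour $i$. A \emph{defect} is a cycle that can be split at two vertices into two paths, each of which is a track in one of its directions.
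\end{definition}

Tracks use only free arcs. On an edge meeting $K$, the admissibility condition is automatic: one arc is forced to have some colour $i$, and the head of that arc, unless it is $r$, uses colour $i$ on the arc to its own parent.

\begin{lemma}\label{lem:nodefect}
If some admissible colouring has no defect, then $G^*$ contains $d$ ISTs rooted at $r$.
\end{lemma}
\begin{proof}
Follow the arcs of colour $i$ from $v\ne r$. Before meeting $K_i$, the walk cannot reach $r$. It cannot repeat a vertex either, as this would violate admissibility or give a defect. So it enters $K_i$ and then follows $K_i$ to $r$. Thus the arcs of colour $i$ form a spanning tree. Let $P_i$ be the path from $v$ to $r$ in this tree.

Suppose that $P_i$ and $P_j$ share an internal vertex, and let $u$ be the first one on $P_i$. If $u\notin K_i\cup K_j$, the two subpaths from $v$ to $u$ are tracks with different first arcs, so they form a defect. Otherwise $u$ lies in one of the two cores, say $K_i$. Arcs entering $K_i$ from outside, and arcs going up $K_i$, have colour $i$. Hence $v\in K_i$, and $P_j$ reaches $u$ by going down $K_i$. But then $P_i$ consists of $v$ and its ancestors, so it does not contain $u$.
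\end{proof}

We choose colours at a vertex using the following consequence of Hall's theorem.
\begin{enumerate}[\upshape\textbf{H}]
\item\label{H} Suppose that each free arc leaving $v$ forbids at most one colour, and that two of these arcs forbid different colours. Then the free colours at $v$ can be assigned bijectively to these arcs, avoiding the forbidden colours.
\end{enumerate}
Indeed, each arc allows all but at most one of the free colours, and each free colour is allowed on some arc.

\head{The first colouring $\varphi$.} The vertices outside $K\cup B\cup\{r\}$ keep their base colours. Colour each core from the root downwards. At $x\in K_i\setminus\{r_i\}$, put the colour of the arc from the parent of $x$ to $x$ on an arc leaving $K$. This is possible since $x$ has at most two children in $K_i$. Finally, colour the vertices of $B$ one by one, each arc forbidding the colour of its opposite arc if that has been chosen. By \ref{K2}, each vertex of $B$ has at least $d-2\ge3$ neighbours outside $K\cup B\cup\{r\}$, so \ref{B2} and \ref{H} apply.

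By \ref{B1}, the resulting colouring $\varphi$ is admissible. As an assignment of colours to half-edges, it is determined by $E$. A track never enters a core, and a $\varphi$-track takes at most one step inside a core. So a $\varphi$-track has at most two vertices in $K$.

\begin{claim}\label{cl:short}
With probability $1-O(n^{-d})$, every $\varphi$-track has length at most $n^{3\gamma}$.
\end{claim}
\begin{proof}
Follow colour $j$ from a given vertex until we reach $K_j$ or repeat a vertex, exposing edges when needed. Once we visit a $j$-target, we reach $K_j$ in two more steps. Each exposure starts from a half-edge of base colour $j$, since all edges at $K\cup B$ are known. The class matched with this half-edge contains an unexposed half-edge of every unvisited $j$-target. This is clear for classes $(s,\pm)$. For $M$-half-edges, note that $1$-targets lie in $V_0$ and $d$-targets lie in $V_1$, while the $M$-half-edges of colours $1$ and $d$ lie in $V_1$ and $V_0$, respectively.

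Thus each exposure finds a $j$-target with probability at least $n^{-\gamma}/10$. Except with probability $\exp(-\Omega(n^\gamma))$, we make at most $n^{2\gamma}$ exposures. Between exposures, a track visits at most $S+2$ vertices. A union bound over the starting vertex and $j$ completes the proof.
\end{proof}

A \emph{piece} is a $\varphi$-track of length at most $n^{3\gamma}$ or a single edge of $G^*-r$.

\begin{claim}\label{cl:excess}
With probability $1-O(n^{-d})$, either $G^*$ is not $L$-sparse, or every connected union $\Gamma$ of at most $m$ pieces has $c(\Gamma)<q$.
\end{claim}
\begin{proof}
Such a graph $\Gamma$ has at most $2m$ vertices in $K$. Let $\Gamma_E$ be its spanning subgraph formed by the edges in $E$. By Claim~\ref{cl:growth}(ii), the components of $\Gamma_E$ have at most $L_1=2m(1+dS)$ vertices. If $G^*$ is $L$-sparse, each of them has at most one cycle. Writing $f$ for the number of edges of $\Gamma$ outside $E$ and $a$ for the number of acyclic components of $\Gamma_E$, we get
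\begin{equation}\label{eq:euler}
c(\Gamma)=f-a+1.
\end{equation}

Traverse the pieces one after another, exposing edges when needed. At any time, let $\Lambda$ be the set of vertices within $E$-distance $L_1$ of a vertex already visited or of a cycle of $E$ of length at most $L_1$. There are at most $\log n$ such cycles, so $|\Lambda|\le n^{4\gamma}$. Call the starting vertex of a piece \emph{new} if it lies outside the current set $\Lambda$. Call an exposure a \emph{hit} if it lands in the current set $\Lambda$.

Each new start, and each exposure that is not a hit, is the first visit to an acyclic component of $\Gamma_E$. So, if there are $\nu$ new starts and $x$ hits, then $\nu+f-x\le a$. By~\eqref{eq:euler}, $c(\Gamma)\ge q$ forces $x\ge q-1+\nu$.

A piece is described by its start, its colour and its length. A start that is not new can be described by its rank in the current set $\Lambda$. Hence there are $O(n^{\nu+8\gamma m})$ descriptions with $\nu$ new starts. Each description determines a process with at most $mn^{3\gamma}$ exposures, each of which is a hit with conditional probability at most $3n^{4\gamma-1}$. The probability of at least $q-1+\nu$ hits is thus at most $n^{(8\gamma-1)(q-1+\nu)}$. Summing over all descriptions, the failure probability is $O(n^{-(q-1)+8\gamma(2m+q)})=O(n^{-d})$.
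\end{proof}

\subsubsection{\textbf{Removing the defects}}
The rest of the proof is deterministic. Assume that $G^*$ is $L$-sparse and that the conclusions of Claims~\ref{cl:short} and~\ref{cl:excess} hold. We work in $G^*-r$, and turn $\varphi$ into an admissible colouring with no defect.

\begin{definition}
A \emph{knot} is a connected subgraph $W$ of minimum degree at least $2$, with $c(W)<q$, whose edges can be covered by $20^{c(W)}$ pieces.
\end{definition}

Every defect of $\varphi$ is a knot. We consider the knots that are maximal under inclusion.

\begin{claim}\label{cl:knots}
Let $W$ be a maximal knot.
\begin{enumerate}[\upshape(i)]
\item If $W'\supseteq W$ is connected and its edges outside $W$ can be covered by ten pieces, then every cycle of $W'$ lies in $W$.
\item No path covered by ten pieces, possibly of length zero, joins $W$ to another maximal knot.
\end{enumerate}
\end{claim}
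\begin{proof}
Let $W'\supseteq W$ be connected and covered by $20^{c(W)+1}\le m$ pieces. We may assume that each of these pieces meets $W'$, so Claim~\ref{cl:excess} gives $c(W')<q$. If $W'$ had a cycle not contained in $W$, then $c(W')>c(W)$, and the $2$-core of $W'$ would be a knot properly containing $W$. This proves (i).

For (ii), let $W_1$ be the other knot, and assume by symmetry that $c(W_1)\le c(W)$. Apply the previous paragraph to the union of $W$, $W_1$ and the path. The $2$-core of this union is then $W$, so $W_1\subseteq W$, a contradiction.
\end{proof}

\head{Choosing the sites.} Split each maximal knot $W$ at its vertices of degree at least $3$, or at one arbitrary vertex if $W$ is a cycle. This gives at most $3q$ possibly closed paths, called \emph{threads}. A thread is \emph{long} if its length is at least $100d$. We select the following \emph{sites}.
\begin{itemize}
\item Every cycle of $W$ of length at most $300dq$ is a site.
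\item In each long thread not contained in such a cycle, one subpath on five vertices is a site. We choose it at distance at least $5$ along the thread from both ends, and so that neither it nor its neighbourhood meets $Z_0$. This is possible since $|Z_0|\le6$.
\end{itemize}
A cycle of $W$ is a union of threads, so it either is a site or contains a long thread. Hence
\begin{equation}\label{eq:three}
\text{every cycle of $W$ has three vertices whose two edges on the cycle both lie in a site.}
\end{equation}

Distinct sites are at distance at least $4$. For sites in different knots, this is Claim~\ref{cl:knots}(ii). For two cycles, it follows from $L$-sparsity. In the remaining case, Claim~\ref{cl:knots}(i) shows that a shorter connection would lie in $W$, which the choice of the subpaths excludes.

Let the \emph{rim} be the set of vertices outside the sites with a neighbour in a site. Then each site is induced, each rim vertex has exactly one neighbour in the sites, and the rim is independent. For a cycle site, this follows from $L$-sparsity. For a path site, a violation would give a cycle of length at most $7$ through the site. By Claim~\ref{cl:knots}(i) that cycle would lie in $W$, and so it would contain a long thread.

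By $L$-sparsity and the choice of the subpaths, the rim avoids $Z_0$, and a site meets $Z_0$ only if its vertex set is $Z_0$. Since sites avoid $r$, property \ref{K3} shows that each vertex of a site has at most one forced arc. So it has at least $d-1\ge4$ free colours.

\head{Recolouring the sites.} We assign new colours to the free arcs along each site, each colour being free at the tail of its arc. We require that opposite arcs, arcs with a common tail, and consecutive free arcs in the same direction receive different colours.

Fix a forward direction. Colour the free forward arcs greedily, since each has at least four available colours and at most two constraints. Each free backward arc must now avoid the colours of its opposite arc and of the forward arc with the same tail. This leaves at least two colours, and at least three if its tail has no forced arc. A greedy assignment along the site therefore succeeds, unless the site is a cycle all of whose backward arcs are free. Such a cycle avoids $K$, since a cycle meeting a core enters it by a forced arc in each direction. By \ref{K2}, it is not contained in $B$. So one of its vertices has no forced arc, and we colour the backward arc from that vertex last.

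Complete the colouring at each site vertex arbitrarily, respecting the forced arcs. Admissibility can now fail only on an edge between a site and a rim vertex $y\notin K$. By \ref{K2}, such a vertex $y$ has at least $d-2\ge3$ neighbours that lie outside the sites, the rim and $K\cup B$. These still have their base colours. So, by \ref{B2} and \ref{H}, we can recolour the arcs leaving $y$ to differ from their opposite arcs. As the rim is independent, these repairs do not interfere. Call the resulting admissible colouring $\psi$.

\begin{claim}\label{cl:final}
The colouring $\psi$ has no defect.
\end{claim}
\begin{proof}
For a maximal knot $W$, let $U_W$ consist of $V(W)$ and its neighbours in $G^*-r$. By Claim~\ref{cl:knots}(ii), these sets are disjoint and no edge joins two of them. Outside their union $U$, the colourings $\varphi$ and $\psi$ agree.

Let $Z$ be a defect of $\psi$. If $Z$ avoids $U$, then it is a defect of $\varphi$, so it lies in a maximal knot, which is absurd. Hence $Z$ meets some $U_W$.

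Suppose that $Z$ leaves $U_W$. Follow it until it first returns to $U$, say in $U_{W'}$. The vertices passed on the way form a path covered by at most three $\varphi$-tracks. Add the two edges of $Z$ at the ends of this path, and at most two more edges to reach $W$ and $W'$. We have used at most seven pieces. This contradicts Claim~\ref{cl:knots}(ii) if $W'\ne W$, and Claim~\ref{cl:knots}(i) if $W'=W$.

So $V(Z)\subseteq U_W$. By Claim~\ref{cl:knots}(i), the graph induced by $U_W$ is $W$ with pendant edges, and thus $Z\subseteq W$. Consider the three vertices given by~\eqref{eq:three}. Tracks use only free arcs, and consecutive free arcs along a site have different colours. So none of these three vertices is internal to a track running along $Z$. But all except two vertices of a defect are internal to such a track, a contradiction.
\end{proof}

Claim~\ref{cl:final} and Lemma~\ref{lem:nodefect} give $d$ ISTs rooted at $r$. The events we excluded have total probability $O(n^{-d})$. This proves Proposition~\ref{prop:fixed}, and with it Theorem~\ref{thm:gnd}. \qed

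\section{Concluding remarks}\label{sec:end}

Theorems~\ref{thm:gnp} and~\ref{thm:gnd} settle Conjecture~\ref{conj:IZ} in both random graph models. For arbitrary graphs, the conjecture remains open for every $k\ge5$, and our methods do not decide it. They rely on expansion to build the cores, and say nothing about graphs with many small separators.

Two intermediate questions suggest themselves. The first is whether the codegree assumption in Theorem~\ref{thm:ndl} can be dropped. The second is whether, for fixed $d\ge5$, every $d$-regular $d$-connected graph of sufficiently large girth has $d$ ISTs. In such a graph, Lemma~\ref{lem:nodefect} would apply if one could find cores satisfying \ref{K1} and an admissible colouring whose tracks have bounded length.

\begin{thebibliography}{99}
\bibitem{AS} N. Alon and J. H. Spencer, \emph{The probabilistic method}, 4th ed., Wiley, 2016.
\bibitem{CGGHK} K. Censor-Hillel, M. Ghaffari, G. Giakkoupis, B. Haeupler and F. Kuhn, \emph{Tight bounds on vertex connectivity under sampling}, ACM Trans. Algorithms \textbf{13} (2017).
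\bibitem{CM} J. Cheriyan and S. N. Maheshwari, \emph{Finding nonseparating induced cycles and independent spanning trees in 3-connected graphs}, J. Algorithms \textbf{9} (1988).
\bibitem{Cook} N. Cook, \emph{Discrepancy properties for random regular digraphs}, Random Structures Algorithms \textbf{50} (2017).
\bibitem{CGJ} N. Cook, L. Goldstein and T. Johnson, \emph{Size biased couplings and the spectral gap for random regular graphs}, Ann. Probab. \textbf{46} (2018).
\bibitem{CLY} S. Curran, O. Lee and X. Yu, \emph{Finding four independent trees}, SIAM J. Comput. \textbf{35} (2006).
\bibitem{DFKPY} N. Dragani\'c, K. Frankston, M. Krivelevich, A. Pokrovskiy and L. Yepremyan, \emph{On independent spanning trees in random and pseudorandom graphs}, arXiv:2509.26401.
\bibitem{DK} N. Dragani\'c and M. Krivelevich, \emph{Disjoint connected dominating sets in pseudorandom graphs}, arXiv:2410.16072.
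\bibitem{FO} U. Feige and E. Ofek, \emph{Spectral techniques applied to sparse random graphs}, Random Structures Algorithms \textbf{27} (2005).
\bibitem{FP} J. Friedman and N. Pippenger, \emph{Expanding graphs contain all small trees}, Combinatorica \textbf{7} (1987).
\bibitem{GLSS} D. Gavinsky, S. Lovett, M. Saks and S. Srinivasan, \emph{A tail bound for read-$k$ families of functions}, Random Structures Algorithms \textbf{47} (2015).
\bibitem{Hax} P. E. Haxell, \emph{Tree embeddings}, J. Graph Theory \textbf{36} (2001).
\bibitem{HLMPW} L. Hollom, L. Lichev, A. Mond, J. Portier and Y. Wang, \emph{Approximate Itai-Zehavi conjecture for random graphs}, arXiv:2506.23970.
\bibitem{Huck} A. Huck, \emph{Disproof of a conjecture about independent branchings in $k$-connected directed graphs}, J. Graph Theory \textbf{20} (1995).
\bibitem{IR} A. Itai and M. Rodeh, \emph{The multi-tree approach to reliability in distributed networks}, Inform. and Comput. \textbf{79} (1988).
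\bibitem{KSV} J. H. Kim, B. Sudakov and V. Vu, \emph{Small subgraphs of random regular graphs}, Discrete Math. \textbf{307} (2007).
\bibitem{KW} J. H. Kim and N. C. Wormald, \emph{Random matchings which induce Hamilton cycles, and Hamilton decompositions of random regular graphs}, J. Combin. Theory Ser. B \textbf{81} (2001).
\bibitem{LR} J. Lei and A. Rinaldo, \emph{Consistency of spectral clustering in stochastic block models}, Ann. Statist. \textbf{43} (2015).
\bibitem{Mon} R. Montgomery, \emph{Spanning trees in random graphs}, Adv. Math. \textbf{356} (2019).
\bibitem{TY} K. Tikhomirov and P. Youssef, \emph{The spectral gap of dense random regular graphs}, Ann. Probab. \textbf{47} (2019).
\bibitem{Wor} N. C. Wormald, \emph{Models of random regular graphs}, Surveys in Combinatorics 1999, Cambridge University Press, 1999.
\bibitem{ZI} A. Zehavi and A. Itai, \emph{Three tree-paths}, J. Graph Theory \textbf{13} (1989).
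\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:link}}\label{app}

We use the embedding method of Friedman and Pippenger~\cite{FP} and Haxell~\cite{Hax}, with the removal of leaves as in Montgomery~\cite{Mon}. A similar use appears in~\cite{DK}. We give the details for completeness.

Let $Z=\bigcup_iZ_i$ and $m=\lfloor cD/p\rfloor+1$. Since $n\ge\beta D$ and $D$ is large, we have $pm\le2cD$ and $15m\le\beta n/2$. By~\eqref{eq:mix}, any two sets of size at least $m$ are joined by an edge. Write $\Gamma(U)$ for the set of vertices of $Y$ with a neighbour in $U$. If $|U|\le2m$, then $|\Gamma(U)|\ge3|U|$. Indeed, otherwise~\eqref{eq:mix} gives
\[\beta D|U|\le e(U,\Gamma(U))\le3p|U|^2+\sqrt3\,cD|U|\le14cD|U|,\]
which is false.

Consider subgraphs $F$ of maximum degree at most $3$ with $Z\subseteq V(F)\subseteq Y\cup Z$. Put $w_F(x)=3-\deg_F(x)$ for $x\in V(F)$, and $w_F(x)=2$ otherwise. For $U\subseteq Y\cup Z$, define the submodular function
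\[g_F(U)=|\Gamma(U)\setminus V(F)|-\sum_{x\in U}w_F(x).\]
Call $F$ \emph{good} if $g_F(U)\ge0$ whenever $|U|\le2m$. The edgeless graph on $Z$ is good. Adding an edge between two vertices of $F$ of degree less than $3$ preserves goodness. So does deleting a leaf $y\in Y$ with neighbour $x$: only the weight of $x$ increases, by one, and $y\in\Gamma(U)$ whenever $x\in U$.

\begin{claim}\label{cl:leaf}
If $F$ is good, $|V(F)\cap Y|\le|Y|-7m$, and $x\in V(F)$ has degree less than $3$ in $F$, then we can attach a new leaf from $Y$ to $x$ while preserving goodness.
\end{claim}
\begin{proof}
Call $U$ \emph{critical} if $|U|\le2m$ and $g_F(U)=0$. If $m\le|U|\le2m$, then $|\Gamma(U)|>|Y|-m$, so $g_F(U)>0$. Thus critical sets have size less than $m$. By submodularity, a union of two critical sets is critical, and hence so is any union of critical sets.

If attaching $y\in\Gamma(\{x\})\setminus V(F)$ destroys goodness, then there is a critical set $U_y$ with $x\notin U_y$ and $y\in\Gamma(U_y)$. Suppose that this happens for every such $y$, and let $U$ be the union of the sets $U_y$. Then $g_F(U\cup\{x\})=g_F(U)-w_F(x)<0$, a contradiction.
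\end{proof}

We maintain a good graph $F$ whose components are paths, each with both ends in some $Z_i$ and all vertices in $Z_i\cup Y$. Initially $F$ is the edgeless graph on $Z$.

Suppose that $j\ge2$ of the paths belong to the index $i$. Let $j'=\min\{\lfloor j/2\rfloor,m\}$, and let $\ell\ge0$ be minimal with $j'2^\ell\ge m$. Choose one end from each of $2j'$ of these paths, and divide these ends into two groups of size $j'$. Using Claim~\ref{cl:leaf}, grow a complete binary tree of depth $\ell$ from each chosen end. This adds at most $8m$ vertices. Each group now has at least $m$ vertices at depth $\ell$, so some edge joins the last levels of the two groups. Add this edge. Then delete leaves repeatedly until, of the new vertices, only the $2\ell$ on the connecting path remain. We have merged two paths, and $F$ is still good.

It remains to check the size condition in Claim~\ref{cl:leaf}. In the step above, $\ell\le\log_2(2n/j)$. The steps with $j\ge n/D^2$ therefore retain $O(|Z|\log D)=O(n/\sqrt{\log D})$ vertices in total. The other steps retain at most
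\[2k\int_0^{n/D^2}\log_2(2n/y)\,dy=O\Big(\frac{n\log D}D\Big)\]
vertices. For large $D$, we thus always have $|V(F)\cap Y|\le\beta n/2+8m\le|Y|-7m$. So we can continue until a single path remains for each $i$. \qed

\end{document}
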